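\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\St}{\mathcal H(\mu)}
\newcommand{\PSt}{\PP\mathcal H(\mu)}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\Mbar}{\overline{\mathcal M}_{0,k}}
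\newcommand{\sP}{\mathsf P}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Andr\'e--Oort problem for strata of differentials in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Benirschke's Andr\'e--Oort conjecture, for arithmetic points whose periods have bounded degree, for every subvariety of every stratum of differentials in genus zero. The bound on the degree cannot be dropped. Without it, we show that all but finitely many non-exact arithmetic points of a subvariety lie on special subvarieties of positive dimension. Both results rest on a new height bound: outside finitely many subvarieties all of whose algebraic points are arithmetic, the height of an arithmetic point is at most logarithmic in its degree. As an application we obtain polynomial lower bounds for Galois orbits of Belyi maps with a bounded number of zeros and poles.
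\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a tuple $\mu$ of integers with sum $-2$. The stratum $\St$ consists of the meromorphic differentials on $\PP^1$ with labelled zeros and poles of orders $\mu$, up to M\"obius transformations, and $\PSt$ is its quotient by scaling. The residues and the integrals between zeros form a system of local holomorphic coordinates on $\St$, the \emph{period coordinates}. A subvariety of $\PSt$ is \emph{bi-algebraic} if it is also algebraic in these coordinates. It is \emph{$\Qbar$-bi-algebraic} if both descriptions are defined over $\Qbar$. An \emph{arithmetic point} is a $\Qbar$-bi-algebraic point.

Klingler and Lerer conjectured, for holomorphic strata, that a subvariety with a Zariski dense set of arithmetic points is $\Qbar$-bi-algebraic \cite[Conj.~2.13]{KL}. Benirschke formulated the conjecture for genus zero, and added the prediction that the fibers of the residue map are affine-linear \cite[Conj.~1.8]{Ben}. He proved it for subvarieties that are already bi-algebraic over $\CC$, and for subvarieties with constant residues, where it follows from the Manin--Mumford theorem for tori \cite[Thm.~1.9]{Ben}.

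The \emph{period degree} of an arithmetic point is the degree of the number field generated by the ratios of its periods. For special points of a Shimura variety the corresponding degree is automatically bounded. In strata it is not, and the elementary Example~\ref{ex:unbounded} shows that the conjecture needs such a bound. Our main result is that it needs nothing else.

\begin{thm}[Andr\'e--Oort in genus zero]\label{thm:AO}
Let $S\subseteq\PSt$ be an irreducible subvariety of a stratum in genus zero. If $S$ contains a Zariski dense set of arithmetic points of bounded period degree, then $S$ is $\Qbar$-bi-algebraic. Unless the residues vanish identically on $S$, every component of every fiber of the residue map on $S$ is affine-linear in period coordinates.
\end{thm}

There is no condition on the dimension of $S$, on its monodromy, or on the orders of the zeros and poles. Theorem~\ref{thm:structure} gives the precise shape of $S$, together with a converse for points with rational periods.

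\subsection{Special subvarieties}\label{sec:special}
We next allow arbitrary period degree. Let $x_0,\dots,x_m$ be the zeros and $y_0,\dots,y_n$ the poles. Let $\sZ$ and $\sP$ be the groups of divisors of degree zero supported on the zeros and on the poles, and put $\sX=\sZ\otimes\sP$. The residues form a vector $R=\sum R_jy_j\in\sP_\CC$. In a coordinate $z$ in which all these points are finite, set
\[
w^{b\otimes a}=\prod_{i,j}(x_i-y_j)^{b_ia_j}\qquad(b\in\sZ,\ a\in\sP).
\]
These products of cross-ratios define a morphism $w\colon\PSt\to\TT=\Hom(\sX,\Gm)$. For a subgroup $L\subseteq\sP$, restricting characters gives
\[
\pi_L\colon\PSt\to\TT_L=\Hom(\sZ\otimes L,\Gm).
\]
Write
\begin{equation}\label{eq:split}
\omega=dg+\beta,\qquad \beta=\sum_j\frac{R_j\,dz}{z-y_j},
\end{equation}
with $g$ a rational function. As in \cite{Ben}, $\Exc\subseteq\PSt$ is the locus of exact differentials, where $R=0$. The \emph{log stratum} $\calL\subseteq\PSt$ is the locus where $g$ takes the same value at all zeros. Every algebraic point of $\Exc$ is arithmetic, and all other arithmetic points lie in $\calL$.

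\begin{definition}
For $X\subseteq\calL$, let $L(X)\subseteq\sP$ be the smallest saturated subgroup whose complex span contains the residue vectors of all points of $X$. An irreducible subvariety $X\subseteq\calL$ defined over $\Qbar$ is \emph{special} if $\pi_{L(X)}(X)$ is Zariski dense in a torsion coset.
\end{definition}

By Lemma~\ref{lem:arithmetic}, the special subvarieties of dimension zero are the arithmetic points of $\calL$, and every special subvariety contains a Zariski dense set of them.

\begin{thm}\label{thm:isolated}
Let $S\subseteq\PSt$ be any subvariety. All but finitely many arithmetic points of $S\setminus\Exc$ lie on special subvarieties of positive dimension contained in $S$. In particular, an irreducible curve not contained in $\Exc$ has infinitely many arithmetic points if and only if it is special.
\end{thm}

\subsection{Heights of arithmetic points}
For $s\in\PSt(\Qbar)$, let $h(s)$ be the largest absolute logarithmic Weil height of a cross-ratio of four of its zeros and poles. The main new ingredient is the following bound.

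\begin{thm}[Height bound]\label{thm:height}
For every stratum in genus zero there are a constant $c$ and a finite union $\calE\subseteq\calL$ of special subvarieties with the following properties. Every algebraic point of $\calE$ is arithmetic, and every arithmetic point $s\notin\Exc\cup\,\calE$ satisfies
\[
h(s)\le c\log\bigl(2[\QQ(s):\QQ]\bigr).
\]
In particular, only finitely many arithmetic points outside $\Exc\cup\,\calE$ are defined over number fields of a given degree.
\end{thm}

The closest earlier result is due to Bainbridge, Habegger and M\"oller \cite{BHM}. They obtain a bound of the same shape for a surface in $\Gm^n\times\mathbb G_a^n$, at points that satisfy a multiplicative and a linear relation with the same coefficients. Like Habegger's bounded height theorem \cite{Hab}, it applies only outside an anomalous locus, which in their case can be an infinite union of curves. Theorem~\ref{thm:height} holds in every dimension, and it omits only subvarieties on which all algebraic points are arithmetic.

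If $f\colon\PP^1\to\PP^1$ is a Belyi map, then $df/f$ is an arithmetic point. This gives an application to dessins d'enfants.

\begin{cor}\label{cor:belyi}
For every $n$ there are $c,\delta>0$ and finitely many hyperplanes in $\{a\in\QQ^{n+1}:\sum a_j=0\}$ with the following property. Let $f$ be a Belyi map of genus zero with $n+1$ distinct zeros and poles and at least two distinct critical points over $1$. Suppose that $f$ is not a proper power, and that the vector of orders of its zeros and poles lies on none of the hyperplanes. Then the field of moduli of $f$ has degree at least $c(\deg f)^\delta$.
\end{cor}

With a single critical point over $1$ there is no such bound, as $z^a(1-z)^b$ shows. That case contains the trees of diameter four studied by Zapponi \cite{Zap}.

\subsection{Ideas of the proofs}
At an arithmetic point, the exponents of the multiplicative relations are themselves tied to the point, through its residues. This puts the problem outside the Zilber--Pink conjecture for semiabelian varieties, on which see the recent work \cite{OAI,ZP}. In fact the analogues of Theorems~\ref{thm:AO} and~\ref{thm:height} fail for general subvarieties of a torus times a projective space (Example~\ref{ex:formal}). The proofs use the hyperbolicity of the moduli space of pointed rational curves, in two places.

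First, to an arithmetic point $s\notin\calE$ we attach a nonzero tangent vector that fixes the residues. The multiplicative relations at $s$ allow us to write this vector in several ways. Choosing a suitable expression at each place shows that its logarithmic coordinates have height at most $\epsilon h(s)$, up to a logarithmic error. Since the logarithmic tangent bundle of the moduli space is negative, this bounds $h(s)$. This is done in Sections~\ref{sec:local} and~\ref{sec:heights}.

Second, we need lower bounds for Galois orbits of special subvarieties, and not only of points. In Section~\ref{sec:degenerate} we use Picard's theorem to show that a special subvariety with constant residues degenerates to a stable curve whose relevant components are arithmetic points of other strata. Induction through the boundary is a familiar method for linear subvarieties \cite{MW}.

Sections~\ref{sec:counting} and~\ref{sec:AO} conclude by the strategy of Pila and Zannier \cite{PZ}, in the form developed by Habegger and Pila \cite{HP}. We do not treat strata of positive genus.

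\section{Periods and cross-ratios}\label{sec:periods}

From now on, zeros are allowed to have order $0$, and we assume that there are $k=m+n+2\ge3$ marked points. A differential is determined up to scaling by its divisor, so $\PSt=\calM_{0,k}$. Subvarieties are closed in $\calM_{0,k}$. Their \emph{degree} is the sum of the degrees of the closures of their components in a fixed projective embedding of $\Mbar$ over $\QQ$. The letter $c$ denotes constants that depend only on $\mu$ and on the data fixed in the statement at hand.

For an ordered quadruple $\tau=(p_1,p_2,p_3,p_4)$ of distinct marked points, put
\[
\lambda_\tau=\frac{(p_1-p_3)(p_2-p_4)}{(p_1-p_4)(p_2-p_3)},\qquad
q_\tau=\eta_{p_1p_2}\,\eta_{p_3p_4},\qquad\text{where }\ \eta_{pp'}=d\log\frac{z-p}{z-p'}.
\]
Let $\calU\subset\sX$ be the finite set of characters $u=(x_i-x_{i'})\otimes(y_j-y_{j'})$ with $i\ne i'$ and $j\neq j'$. Then $w^u=\lambda_{(x_i,x_{i'},y_j,y_{j'})}$, so $w^u$ is never $1$.

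We give $\sX$ the $\ell^1$-norm for the basis $(x_i-x_0)\otimes(y_j-y_0)$, and $\sP$ any fixed norm. The \emph{size} of a subgroup is the least $H\ge1$ such that it is generated by elements of norm at most $H$. By Cramer's rule, sums and intersections of subgroups of size at most $H$, and their preimages under fixed homomorphisms, have size at most $cH^c$. For $\Lambda\subseteq\sX$, we write $\Lambda^\perp\subseteq\sX_\CC^*$ for its annihilator, and $w^\Lambda=1$ if $w^\chi=1$ for all $\chi\in\Lambda$. The \emph{relation lattice} of a point $s$ is
\[
\Lambda(s)=\{\chi\in\sX: w^\chi(s)=1\}.
\]

\subsection*{Period coordinates}
Define $T_R\colon\sX_\CC^*\to\sZ_\CC^*$ by $(T_R\ell)(b)=\ell(b\otimes R)$. The relative periods form a vector $F\in\sZ^*_\CC$. Integrating \eqref{eq:split} gives
\begin{equation}\label{eq:periods}
F(b)=\sum_i b_i\,g(x_i)+2\pi i\,(T_R\ell)(b),
\end{equation}
where $\ell\in\sX_\CC^*$ is a branch of $\frac1{2\pi i}\log w$. The pair $(F,2\pi iR)$ is the system of period coordinates on $\St$. On $\calL$ the first term of \eqref{eq:periods} vanishes.

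\begin{lemma}\label{lem:exact}
Let $g$ be a nonconstant rational function on $\PP^1_\CC$. Let $\Sigma$ be a finite set of at least three points that contains the zeros and poles of $dg$. Then $g$ does not vanish at every point of $\Sigma$ at which $dg$ is holomorphic. In particular $\calL\cap\Exc=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise the divisor of $g$ has degree at least $\sum_{p\in\Sigma}(1+\ord_pdg)=|\Sigma|-2>0$.
\end{proof}

Thus the residues define a morphism $[R]\colon\calL\to\PP(\sP_\CC)$. The next lemma is a reformulation of \cite[Lemma~7.1]{Ben}.

\begin{lemma}\label{lem:arithmetic}
An algebraic point $s\notin\Exc$ is arithmetic if and only if $s\in\calL$ and $\pi_{L(s)}(s)$ is a torsion point. The second condition is equivalent to $\sZ\otimes R\subseteq\Lambda(s)_\CC$. The period degree of such a point is the degree of $[R]$ over $\QQ$.
\end{lemma}

\begin{proof}
Scale $\omega$ so that it is defined over $\Qbar$. Since $R\ne0$, the point is arithmetic if and only if $F(b)\in2\pi i\Qbar$ for all $b\in\sZ$. Write $R=\sum r_la_l$ in a basis $(a_l)$ of $L(s)$. By minimality of $L(s)$, the algebraic numbers $r_l$ are linearly independent over $\QQ$.

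Let $\mathbb L$ be the $\QQ$-vector space of logarithms of algebraic numbers. Baker's theorem \cite[Thm.~2.1]{Baker} says that $\Qbar\oplus(\Qbar\otimes_\QQ\mathbb L)\to\CC$ is injective. So by \eqref{eq:periods}, $F(b)\in2\pi i\Qbar$ if and only if $\sum b_ig(x_i)=0$ and $\ell(b\otimes a_l)\in\QQ$ for all $l$. In that case $F(b)/2\pi i$ is a rational combination of the residues, which gives the last assertion. The equivalence holds because $\{a\in\sP_\CC:\sZ\otimes a\subseteq\Lambda(s)_\CC\}$ is defined over $\QQ$.
\end{proof}

\subsection*{Deformations with fixed residues}
For a differential $\eta$, write $\Res\eta=\sum_p\Res_p(\eta)\,p$. If $q$ is a quadratic differential with at most simple poles at the marked points and no other poles, then $q/\omega$ has poles only at the $x_i$. Hence $\Res(q/\omega)\in\sZ_\CC$. Put
\[
\rho_\tau=\Res(q_\tau/\omega).
\]
For $\nu\in\sZ_\CC^*$, let $\partial_\nu$ be the vector field on $\St$ with $\partial_\nu F=\nu$ and $\partial_\nu R=0$.

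\begin{lemma}\label{lem:derivative}
We have $\partial_\nu\log\lambda_\tau=\nu(\rho_\tau)$. If $R\neq0$, then the $\rho_\tau$ span $\sZ_\CC$.
\end{lemma}

\begin{proof}
Let $\omega=\phi\,dz$ move along $\partial_\nu$, and let $\dot p$ be the velocity of a marked point $p$. Let $G$ be the derivative of $\int_{x_0}^z\omega$ at fixed $z$. The residues are constant, so $G$ is a rational function. Put $\nu_p=\nu(p-x_0)$ if $p$ is a zero, and $\nu_p=0$ if $p$ is a pole. Differentiating the expansion of the primitive in $z-p$ gives
\[
G=\nu_p-\dot p\,\phi+O\bigl((z-p)\phi\bigr).
\]
The residue theorem for $Gq_\tau/\omega$ now reads $\nu(\rho_\tau)=\sum_p\dot p\,\Res_p(q_\tau/dz)$. Since $\Res_p(q_\tau/dz)=\partial\log\lambda_\tau/\partial p$, the formula follows.

If $\nu$ kills every $\rho_\tau$, then $\partial_\nu$ is tangent to the scaling orbit. It fixes $R\ne0$, so $\nu=0$.
\end{proof}

\section{A local estimate}\label{sec:local}

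The tensor $\rho_\tau\otimes R$ does not change when $\omega$ is scaled. It is therefore a regular function on $\calM_{0,k}$, defined over $\QQ$, with values in $\sX_\CC$. In this section we show that it can be large only in the directions of those $u\in\calU$ for which $w^u$ is close to $1$.

Let $K$ be a field with a discrete valuation that is trivial on $\QQ$, and let $s\in\calM_{0,k}(K)$. Let $\calT$ be the convex hull of the marked points in the Berkovich projective line. This is the dual tree of the stable reduction, with a bounded edge for each node and an unbounded edge for each marked point. Its points other than the marked points are closed discs $\zeta$, and length is measured by the logarithm of the radius. For a disc $\zeta$ of radius $r$, let $|\cdot|_\zeta$ be the Gauss norm and put $\|\phi\,dz\|_\zeta=r|\phi|_\zeta$. This norm does not depend on the coordinate \cite{Tem}.

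Let $\eta\ne0$ be a differential whose divisor is supported on the marked points. At a vertex $\zeta$, dividing $\eta$ by a scalar of absolute value $\|\eta\|_\zeta$ and reducing gives a nonzero differential $\bar\eta$ on the corresponding component. These reductions form a twisted differential in the sense of \cite{BCGGM}. The \emph{flow} of $\eta$ along an oriented edge is the sum of the residues of $\eta$ beyond that edge. We use the following standard facts, which are checked by expanding in Laurent series on annuli.
\begin{enumerate}
\item[(T1)] The zeros and poles of $\bar\eta$ lie among the nodes and marked points. The order of $\bar\eta$ at the point $p_e$ corresponding to an outgoing edge $e$ is the sum of the orders of $\eta$ beyond $e$. Along $e$, the function $\log\|\eta\|$ is affine with slope $-(1+\ord_{p_e}\bar\eta)$.
\item[(T2)] The flow along $e$ has absolute value at most $\|\eta\|_\zeta$ for every $\zeta\in e$. After the same rescaling, it reduces to the residue of $\bar\eta$ at $p_e$.
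\item[(T3)] We have $\log\|\eta_{pp'}\|_\zeta=-\dist(\zeta,[p,p'])$. For $u=(x_i-x_{i'})\otimes(y_j-y_{j'})$, the distance between the paths $[x_i,x_{i'}]$ and $[y_j,y_{j'}]$ is $\log^+|1-w^u|^{-1}$.
\end{enumerate}

\begin{lemma}\label{lem:flow}
One can write $\Res\eta=\sum r_{pp'}(p-p')$, where $p,p'$ run over the points with nonzero residue, in such a way that $|r_{pp'}|\le\|\eta\|_\zeta$ for every $\zeta$ in the interior of $[p,p']$.
\end{lemma}

\begin{proof}
Choose an edge whose flow $r$ is nonzero and has the smallest absolute value among the nonzero flows. Flows are conserved at vertices, so this edge extends to a path between two marked points that uses only edges of nonzero flow. Subtract the constant flow $r$ along this path. By (T2), $|r|\le\|\eta\|$ on the path. The subtraction kills the flow on the chosen edge, and by the ultrametric inequality it increases no absolute value. Now repeat.
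\end{proof}

By (T3) we have $\|q_\tau/\omega\|\le\|\omega\|^{-1}$. Hence Lemma~\ref{lem:flow} gives
\begin{equation}\label{eq:rho}
\rho_\tau=\sum r_{ii'}(x_i-x_{i'}),\qquad |r_{ii'}|\le\|\omega\|_\zeta^{-1}\ \text{ for all $\zeta$ in the interior of }[x_i,x_{i'}].
\end{equation}
Put $\kappa=1+\sum|\mu_i|$.

\begin{prop}\label{prop:local}
There are constants $c_v\ge1$, indexed by the places of $\QQ$ and equal to $1$ for almost all of them, with the following property. For all $s\in\calM_{0,k}(\Qbar)$, all $N\in\sX^*_{\Qbar}$, all $\tau$ and every absolute value on $\Qbar$ extending $v$,
\[
|N(\rho_\tau\otimes R)|_v\le c_v\max_{u\in\calU}\Bigl(|N(u)|_v\,\max\bigl(1,|1-w^u|_v^{-\kappa}\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
We first prove the inequality, with constant $1$, over a valued field $K$ as above. By Lemma~\ref{lem:flow}, $R=\sum r'_{jj'}(y_j-y_{j'})$ with $|r'_{jj'}|\le\|\omega\|$ on $[y_j,y_{j'}]$. By (T1), $\log\|\omega\|$ is $\kappa$-Lipschitz on $\calT$. Evaluate this bound and \eqref{eq:rho} at the closest points of the two paths. By (T3),
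\[
|r_{ii'}r'_{jj'}|\le\max\bigl(1,|1-w^u|^{-\kappa}\bigr)\qquad\text{for }u=(x_i-x_{i'})\otimes(y_j-y_{j'}).
\]
Since $\rho_\tau\otimes R=\sum r_{ii'}r'_{jj'}\,u$, the inequality over $K$ follows.

Now let $K$ be the function field of $\calM_{0,k}\times\sX^*_\QQ$ over $\QQ$. Let $A\subset K$ be the $\QQ$-algebra generated by the functions $N(u)$ and $N(u)(1-w^u)^{-\kappa}$ for $u\in\calU$. We have shown that $\Phi=N(\rho_\tau\otimes R)$ lies in every discrete valuation ring of $K$ containing $A$. Hence $\Phi$ is integral over $A$.

The function $\Phi$ and the generators of $A$ are linear in $N$. Taking a homogeneous part of an integral equation therefore gives
\[
\Phi^d+P_1\Phi^{d-1}+\dots+P_d=0,
\]
where $P_j$ is a form of degree $j$ in the generators, with rational coefficients. This is an identity of regular functions. Evaluating it at $(s,N)$ proves the proposition.
\end{proof}

\section{Heights of arithmetic points}\label{sec:heights}

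In this section we prove Theorem~\ref{thm:height}. For an algebraic point $s$, put $D=[\QQ(s):\QQ]$. Sums over $v$ run over the places of $\QQ(s)$, with the weights $n_v$ for which $h(\alpha)=\sum n_v\log^+|\alpha|_v$. For $u\in\calU$, put
\[
t_v(u)=\log^+|1-w^u(s)|_v^{-1}.
\]
Masser's bound for multiplicative relations \cite[Theorem~$\Gm$]{Mas}, combined with Dobrowolski's lower bound for heights \cite{Dob}, gives
\begin{equation}\label{eq:masser}
\operatorname{size}\Lambda(s)\le c\,\bigl(D(1+h(s))\bigr)^c.
\end{equation}

The first lemma is an elementary form of the negativity of the logarithmic tangent bundle of $\calM_{0,k}$.

\begin{lemma}\label{lem:negative}
There is a constant $c_1$ with the following property. Let $\xi$ be a $\Qbar$-linear functional on the quadratic differentials with at most simple poles at the marked points of $s$. If $\xi(q_\tau)\ne0$ for some $\tau$, then
\[
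h(s)\le c_1\bigl(1+\max_\tau h(\xi(q_\tau))\bigr).
\]
\end{lemma}

\begin{proof}
Let $B$ be the maximum on the right. The $q_\tau$ attached to the orderings of a set of four points are proportional, and their ratios include the cross-ratios of that set. Call the set \emph{moving} if $\xi$ does not kill these $q_\tau$. The cross-ratios of a moving set are quotients of two numbers $\xi(q_\tau)$, so they have height at most $2B$.

Let $\{p_1,p_2,p_3,p_4\}$ be moving, and normalize $p_1=0$, $p_2=\infty$, $p_3=1$. Then $h(p_4)\le2B$. Let $p_5$ be another marked point. The quadratic differentials with at most simple poles at these five points form a plane. It is spanned by those attached to $\{p_1,p_2,p_3,p_5\}$ and $\{p_1,p_2,p_4,p_5\}$, so one of these two sets is moving. Hence $h(p_5)\le2B$ or $h(p_5/p_4)\le2B$. Thus every marked point has height at most $4B$.
\end{proof}

The second lemma says that cross-ratios tied by a long multiplicative relation are rarely close to $1$ at the same place. For a subgroup $\Lambda_0\subseteq\Lambda(s)$, call a subset $I\subseteq\calU$ \emph{good} if
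\[
\langle I\rangle_\QQ\cap\Lambda(s)_\QQ\subseteq(\Lambda_0)_\QQ,
\]
and \emph{bad} otherwise.

\begin{lemma}\label{lem:gcd}
For every $\epsilon>0$ there are a finite set $\calF$ of subgroups of $\sX$ and a constant $c(\epsilon)$ with the following property. For every $s\in\calM_{0,k}(\Qbar)$ there is $\Lambda_0\in\calF$, contained in $\Lambda(s)$, such that every bad set $I$ satisfies
\[
\sum_vn_v\min_{u\in I}t_v(u)\le\epsilon h(s)+c(\epsilon).
\]
\end{lemma}

\begin{proof}
Given a subgroup $\Lambda_0$, equip $\sX_\RR/(\Lambda_0)_\RR$ with the quotient norm. The image of $\langle I\rangle_\ZZ$ in this space is discrete. By Minkowski's convex body theorem there is a finite set
\[
A(\Lambda_0,I)\subset\langle I\rangle_\ZZ\setminus(\Lambda_0)_\QQ
\]
such that every line through $0$ in the image of $\langle I\rangle_\RR$ passes within distance $\epsilon$ of the image of one of its elements. Fix these sets, independently of $s$.

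Given $s$, start with $\Lambda_0=0$. As long as some $A(\Lambda_0,I)$ contains an element of $\Lambda(s)$, adjoin that element to $\Lambda_0$. Each step raises the rank. So the process stops, and its outcome lies in a finite set $\calF$ that does not depend on $s$.

Let $I$ be bad. The function $\chi\mapsto h(w^\chi(s))$ extends to a seminorm on $\sX_\RR$ that vanishes on $\Lambda(s)_\RR$ and is at most $|\chi|\,h(s)$. It descends to $\sX_\RR/(\Lambda_0)_\RR$. Since $I$ is bad, it vanishes on a line in the image of $\langle I\rangle_\RR$. Hence some $\chi\in A(\Lambda_0,I)$ satisfies $h(w^\chi)\le\epsilon h(s)$. Moreover $w^\chi\ne1$, because the process has stopped.

The number $w^\chi$ is a product of a bounded number of factors $w^{\pm u}$ with $u\in I$. Therefore
\[
\min_{u\in I}t_v(u)\le\log^+|1-w^\chi|_v^{-1}
\]
at the finite places, and the same holds up to a constant depending on $\epsilon$ at the infinite places. The weighted sum of the right-hand side is $h(1-w^\chi)\le\epsilon h(s)+\log2$.
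\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Choose $\epsilon$ with $c_1\kappa\,2^{|\calU|}\epsilon\le\frac12$, and let $\calF$ be as in Lemma~\ref{lem:gcd}. Define
\begin{equation}\label{eq:E}
\calE=\bigcup_{\Lambda_0\in\calF}\bigl\{s\in\calL:\ w^{\Lambda_0}(s)=1,\ \ \sZ\otimes R(s)\subseteq(\Lambda_0)_\CC\bigr\}.
\end{equation}
This set is closed and defined over $\QQ$. If $X$ is a component of the set indexed by $\Lambda_0$, then $\sZ\otimes L(X)\subseteq(\Lambda_0)_\QQ$. So $\pi_{L(X)}(X)$ is a single torsion point. Hence $X$ is special, and all its algebraic points are arithmetic.

Let $s\in\calL\setminus\calE$ be arithmetic, and take $\Lambda_0$ from Lemma~\ref{lem:gcd}. Since $s\notin\calE$, some element $N$ of a fixed integral basis of $\Lambda_0^\perp$ has $T_RN\ne0$. Put
\[
\xi(q)=N\bigl(\Res(q/\omega)\otimes R\bigr).
\]
By Lemma~\ref{lem:derivative}, $\xi(q_\tau)\ne0$ for some $\tau$.

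Let $I$ be good. Then $N$ vanishes on $\langle I\rangle_\QQ\cap\Lambda(s)_\QQ$. So there is $N_I\in\sX^*_\QQ$ that agrees with $N$ on $\Lambda(s)$ and vanishes on $I$. By \eqref{eq:masser} and Cramer's rule, we can choose it so that every $N_I(u)$, $u\in\calU$, has height at most $cM$, where
\[
M=\log\bigl(2D(1+h(s))\bigr).
\]
Since $s$ is arithmetic, Lemma~\ref{lem:arithmetic} shows that $\rho_\tau\otimes R$ lies in the span of $\Lambda(s)$. Therefore
\begin{equation}\label{eq:change}
\xi(q_\tau)=N_I(\rho_\tau\otimes R)\qquad\text{for every good }I.
\end{equation}

We now choose $I$ depending on the place. Put
\[
\theta_v=\sum_{I\text{ bad}}\ \min_{u\in I}t_v(u),\qquad I_v=\{u\in\calU:t_v(u)>\theta_v\}.
\]
The set $I_v$ is good, since otherwise $\theta_v\ge\min_{u\in I_v}t_v(u)>\theta_v$. Apply Proposition~\ref{prop:local} to $N_{I_v}$. The terms with $u\in I_v$ vanish, so \eqref{eq:change} gives
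\[
\log^+|\xi(q_\tau)|_v\le\log c_v+\sum_{I\text{ good}}\ \sum_{u\in\calU}\log^+|N_I(u)|_v+\kappa\theta_v.
\]
Summing over $v$ and using Lemma~\ref{lem:gcd}, we find
\[
h(\xi(q_\tau))\le\kappa\,2^{|\calU|}\epsilon\,h(s)+cM.
\]
By Lemma~\ref{lem:negative} and the choice of $\epsilon$, we have $h(s)\le\frac12h(s)+cM$. Hence $h(s)\le c\log(2D)$.
\end{proof}

The following consequence also holds on $\calE$.

\begin{cor}\label{cor:small}
Let $s\in\calL$ be an arithmetic point with $[\QQ(s):\QQ]=D$. Then there is a subgroup $L'\subseteq\sP$ of size at most $cD^c$ such that $R(s)\in L'_\CC$ and $w^{\sZ\otimes L'}(s)=1$.
\end{cor}

\begin{proof}
There is $\Lambda\subseteq\Lambda(s)$ of size at most $cD^c$ with $\sZ\otimes R\subseteq\Lambda_\CC$. Indeed, if $s\in\calE$ we take a member of $\calF$. Otherwise we take $\Lambda(s)$, and use Theorem~\ref{thm:height} and \eqref{eq:masser}. Now put $L'=\{a\in\sP:\sZ\otimes a\subseteq\Lambda\}$.
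\end{proof}

\section{Degenerating special subvarieties}\label{sec:degenerate}

In this section we extend Corollary~\ref{cor:small} from points to special subvarieties with constant residues. Fix a nonzero $R\in\sP_{\Qbar}$. Let $\calL_R\subseteq\calL$ be the fiber over $[R]$, and scale its differentials so that their residue vector is exactly $R$. Let $L$ be the smallest saturated subgroup of $\sP$ with $R\in L_\CC$. Every rational linear relation among the $R_j$ is satisfied by the elements of $L$.

For an irreducible $X\subseteq\calL_R$, let $C_X\subseteq\sX$ be the group of characters that are constant on $X$, and put $V_X=C_X^\perp$. This is the direction of the smallest coset of $\TT$ containing $w(X)$. For a subspace $V\subseteq\sX^*_\CC$, write $V|_L$ for its restriction to $\sZ\otimes L$. The map $T_R$ factors through this restriction.

On $\calL_R$ we have $F=2\pi i\,T_R\ell$, and $F$ is a local coordinate on the locus of differentials with residue vector $R$. Hence $\pi_L$ is locally injective on $\calL_R$, and $X$ lies locally in a translate of $T_RV_X$. In particular
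\begin{equation}\label{eq:dims}
\dim X\le\dim T_RV_X\le\dim V_X|_L.
\end{equation}
Suppose that $X$ is special. The closure $B$ of $\pi_L(X)$ is then a torsion coset with direction $V_X|_L$, so equality holds in \eqref{eq:dims}. Thus $X$ is smooth and coincides locally with a translate of $T_RV_X$. Moreover $T_R$ is injective on $V_X|_L$, and $\pi_L\colon X\to B$ is \'etale.

\subsection*{A partial compactification}
Let $\calM^\circ\subseteq\Mbar$ be the open set of stable curves on which the $R_j$ sum to zero on each side of every node. Let $p\in\calM^\circ$. Every $a\in L$ is a sum of divisors $a_\alpha$ of degree zero, supported on the components $\alpha$ of $p$. For $b\in\sZ$, let $b_\alpha$ be its image under the contraction of the curve onto $\alpha$. If $a\in\sP$ is supported on $\alpha$, then $w^{b\otimes a}$ is regular and invertible near $p$, and
\begin{equation}\label{eq:restrict}
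w^{b\otimes a}(p)=w_\alpha^{\,b_\alpha\otimes a},
\end{equation}
where the right-hand side is computed on $\alpha$. In particular $\pi_L$ extends to $\calM^\circ$.

Call a component \emph{active} if it carries a pole with $R_j\ne0$. The elements of $L$ are supported on active components. Let $\widehat\calL_R$ be the closure of $\calL_R$ in $\calM^\circ$.

\begin{lemma}\label{lem:limit}
The map $\pi_L\colon\widehat\calL_R\to\TT_L$ is proper. Moreover, let $p\in\widehat\calL_R$, and let $\alpha$ be an active component of $p$.
\begin{enumerate}
\item The component $\alpha$ defines a point $s_\alpha$ in the log stratum of one of finitely many strata in genus zero. Its poles are the $y_j$ on $\alpha$, with residues $R_j$. Its zeros are the nodes of $\alpha$ and the $x_i$ on $\alpha$.
\item Every divisor of degree zero on the zeros of $s_\alpha$ equals $b_\alpha$ for some $b\in\sZ$ such that $b_{\alpha'}=0$ for all other active components $\alpha'$.
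\end{enumerate}
\end{lemma}

\begin{proof}
Consider a point of $\calL_R$ over $\CC((t))$, with tree $\calT$. Normalize $g$ in \eqref{eq:split} so that it vanishes at the zeros. Call an edge \emph{charged} if the flow of $\omega$ along it is nonzero. The flows lie in $\CC$, so $\|\omega\|\ge1$ on charged edges by (T2).

By (T1), the outgoing slopes of $\log\|\omega\|$ at a vertex of valence $d$ sum to $2-d<0$. So every vertex has an outgoing edge of negative slope. Every such edge therefore begins a \emph{descending path}, along which $\|\omega\|$ strictly decreases and which ends at a zero $x_i$.

\emph{Step 1: the function $g$ along a descending path.}
Let $\zeta$ be a vertex with $\|\omega\|_\zeta\ge1$, and let $\gamma$ be a descending path from $\zeta$, with $\zeta$ removed. We claim that $|g|<\|\omega\|_\zeta$ on $\gamma$.

First, $\|\beta\|<\|\omega\|_\zeta$ on $\gamma$. If $\|\omega\|_\zeta>1$, this holds because $\|\beta\|\le1$ everywhere. If $\|\omega\|_\zeta=1$, then no edge meeting $\gamma$ is charged. So at each point of $\gamma$, the form $\beta$ is a $\CC$-linear combination of forms $\eta_{y_jy_{j'}}$ whose paths avoid that point, and $\|\beta\|<1$ by (T3). In both cases it follows that $\|dg\|<\|\omega\|_\zeta$ on $\gamma$.

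Along $\gamma$, the function $\log|g|$ is continuous and piecewise affine, and it tends to $-\infty$ at $x_i$. Where its slope is nonzero we have $|g|=\|dg\|$, because the residue characteristic is zero. So every value of $|g|$ on $\gamma$ is a value of $\|dg\|$ on $\gamma$. This proves the claim.

\emph{Step 2: the size of $\omega$ at the vertices.}
Rescale $g$ by the same scalar as $\omega$ at $\zeta$. By Step 1 it has a reduction $\bar g$, which vanishes at every node or marked point where $\bar\omega$ is holomorphic. If $\|\omega\|_\zeta>1$, then $\bar\omega=d\bar g$, which contradicts Lemma~\ref{lem:exact}. Hence $\|\omega\|\le1$ at all vertices, with equality at the vertices of charged edges.

\emph{Step 3: properness.}
Suppose that a bounded edge $e$ is charged. Take descending paths from its two endpoints, ending at $x_i$ and $x_{i'}$. They contain no charged edge. Choose $a\in L$ whose coefficients on one side of $e$ have nonzero sum. The function $\log|\prod(z-y_j)^{a_j}|$ has nonzero slope on $e$ and is constant on every uncharged edge. Hence $|w^{(x_i-x_{i'})\otimes a}|\ne1$.

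Thus, if $\pi_L$ has a limit in $\TT_L$ along our arc, no bounded edge is charged and the limiting curve lies in $\calM^\circ$. This proves properness.

\emph{Step 4: the active components.}
Choose the arc with limit $p$, and let $\zeta$ be the vertex corresponding to $\alpha$. By Step 2, $\|\omega\|_\zeta=1$ and every bounded edge at $\zeta$ has outgoing slope at most $0$. So $\bar\omega$ has at most simple poles at the nodes. The bounded edges are not charged, so $\bar\omega$ is holomorphic there by (T2). The orders of $\bar\omega$ are partial sums of $\mu$. Finally $\bar\omega=d\bar g+\bar\beta$, with $\bar g$ vanishing at all the zeros. This proves (1).

Each zero of $s_\alpha$ begins a descending path, and these paths meet no other active component. For (2), take $b$ supported on their endpoints.
\end{proof}

\subsection*{Collapsing a special subvariety}
By a \emph{stratum of $\Mbar$} we mean the locus of curves with a given dual tree, including the open stratum.

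\begin{lemma}\label{lem:collapse}
Let $X\subseteq\calL_R$ be special, with closure $\widehat X$ in $\calM^\circ$. There is a stratum $\Gamma$ of $\Mbar$ that meets $\widehat X$ and such that $\pi_L(p)$ is a torsion point for every $p\in\widehat X\cap\Gamma$.
\end{lemma}

\begin{proof}
For $p\in\calM^\circ$, let $\sZ_p\subseteq\sZ$ be generated by the differences $x_i-x_{i'}$ for which the chain of components joining $x_i$ to $x_{i'}$ contains no active component. Put
\[
W_p=\{\nu\in T_RV_X:\nu(\sZ_p)=0\}.
\]
This space depends only on the stratum of $p$, and it can only shrink under specialization in $\calM^\circ$. Choose $p\in\widehat X$ with $\dim W_p$ minimal, and let $\Gamma$ be its stratum.

We claim that $W_p=0$. Suppose that $0\ne\nu\in W_p$. The set $\Omega=\{p'\in\widehat X:\nu\in W_{p'}\}$ is Zariski open, and by minimality it contains $\widehat X\cap\overline\Gamma$. The vector field $\partial_\nu$ is tangent to $X$, and $\pi_L$ maps it to a nonzero invariant vector field $\upsilon$ on $B$.

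Consider an arc in $X$ with limit $p'\in\Omega$, and the decomposition \eqref{eq:rho}. For each of its terms, either $x_i-x_{i'}\in\sZ_{p'}$, or the path $[x_i,x_{i'}]$ passes through an active component and then $|r_{ii'}|\le1$. Hence $|\nu(\rho_\tau)|\le1$ along the arc. By Lemma~\ref{lem:derivative}, the functions $\partial_\nu\log\lambda_\tau$ are therefore regular on the normalization of $\Omega$. In particular they are locally bounded on $\Omega$.

Fix $r>0$, and a compact neighborhood $A\subseteq B$ of $\{\pi_L(p)\exp(t\upsilon):|t|\le r\}$. The closed stratum $\overline\Gamma$ is the common zero set of the cross-ratios $\lambda_\tau$, $\tau\in J$, that vanish on $\Gamma$. By properness, the set
\[
Q=\{p'\in\widehat X:\ \pi_L(p')\in A,\ \ |\lambda_\tau(p')|\le\delta\text{ for all }\tau\in J\}
\]
is compact, and it is contained in $\Omega$ when $\delta$ is small. Let $C$ bound all $|\partial_\nu\log\lambda_\tau|$ on $Q\cap X$.

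Let $s\in X$ be close to $p$, and follow the integral curve $\gamma_s(t)$ of $\partial_\nu$ along a ray in the disc $|t|\le r$. As long as the curve is in $Q$, each $\log\lambda_\tau$ has changed by at most $Cr$. So if $s$ is close enough to $p$, the curve stays in $Q$ and in a compact subset of $X$. Hence $\gamma_s$ is defined on the whole disc.

Now let $s\to p$ and $r\to\infty$. By Montel's theorem, a subsequence of the $\gamma_s$ converges to an entire curve $\gamma\colon\CC\to\Mbar$ with $\gamma(0)=p$. Each $\lambda_\tau\circ\gamma$ is either constant or omits $0$, $1$ and $\infty$. By Picard's theorem $\gamma$ is constant. This contradicts $\pi_L(\gamma(t))=\pi_L(p)\exp(t\upsilon)$, and the claim follows.

By \eqref{eq:restrict}, $\pi_L(\widehat X\cap\Gamma)$ lies in $B\cap G$, where $G\subseteq\TT_L$ is the subgroup defined by the characters in $\sZ_p\otimes L$. The map $T_R$ is injective on the direction of $B$, and it sends the vectors tangent to both $B$ and $G$ into $W_p=0$. So $B\cap G$ is finite. As $B$ is a torsion coset, $B\cap G$ consists of torsion points.
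\end{proof}

\begin{prop}\label{prop:complexity}
For every $\delta$ there is a constant $c$, independent of $R$, with the following property. Let $X\subseteq\calL_R$ be special and defined over a number field of degree $D$. Suppose that the degree of $X$ and the size of $C_X$ are at most $\delta$. Then there is a subgroup $\Lambda\subseteq\sX$ of size at most $cD^c$ such that
\[
w^\Lambda=1\text{ on }X\qquad\text{and}\qquad\Lambda^\perp|_L=V_X|_L.
\]
\end{prop}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:collapse}. The set $\widehat X\cap\Gamma$ is the intersection of $\Gamma$ with the closure of $X$ in $\Mbar$. It is nonempty, it is defined over the field of definition of $X$, and its degree is bounded by B\'ezout's theorem. Cutting it with general rational hyperplanes gives a point $p\in\widehat X\cap\Gamma$ with $[\QQ(p):\QQ]\le cD$.

Let $\alpha$ be an active component of $p$. Since $\pi_L(p)$ is torsion, \eqref{eq:restrict} and Lemma~\ref{lem:limit}(2) show that $w_\alpha^{\,b'\otimes a_\alpha}$ is a root of unity for every $a\in L$ and every divisor $b'$ of degree zero on the zeros of $s_\alpha$. The residue vector of $s_\alpha$ lies in the span of the $a_\alpha$. So $s_\alpha$ is arithmetic, by Lemmas~\ref{lem:limit}(1) and~\ref{lem:arithmetic}.

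Apply Corollary~\ref{cor:small} to each $s_\alpha$, and let $L'\subseteq\sP$ be the direct sum of the resulting groups. Then $L'$ has size at most $cD^c$. Also $R\in L'_\CC$, so $L\subseteq L'_\QQ$. By \eqref{eq:restrict}, the characters in $\sZ\otimes L'$ are regular at $p$ and take the value $1$ there. Put
\[
\Lambda=(\sZ\otimes L')\cap C_X.
\]
These characters are constant on $X$ and equal to $1$ at $p$, so $w^\Lambda=1$ on $X$. Finally $\Lambda^\perp=(\sZ\otimes L')^\perp+V_X$, and the first summand restricts to zero on $\sZ\otimes L$.
\end{proof}

\section{Counting arithmetic points}\label{sec:counting}

We use the following form of the Pila--Wilkie theorem.

\begin{thm}[{\cite[Cor.~7.2]{HP}}]\label{thm:HP}
Let $\mathcal Z\subseteq\RR^a\times\RR^b$ range over a family definable in $\RR_{\mathrm{an},\exp}$, and let $\epsilon>0$. There is a constant $c$ with the following property. Let $\Sigma\subseteq\mathcal Z$ consist of points whose first component is rational of multiplicative height at most $H$. Suppose that the second projection of $\Sigma$ has more than $cH^\epsilon$ elements. Then there is a continuous path $[0,1]\to\mathcal Z$, real analytic on $(0,1)$, whose first projection is semialgebraic, and whose second projection is nonconstant and starts in the second projection of $\Sigma$.
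\end{thm}

\begin{lemma}\label{lem:count}
For all $\delta,\epsilon>0$ there is a constant $c$ with the following property. Let $Y\subseteq\calM_{0,k}$ be a subvariety of degree at most $\delta$, defined over a number field $k_0$. Let $\Lambda\subseteq\sX$ have size at most $H$. Suppose that $s\in Y(\Qbar)$ satisfies $w^\Lambda(s)=1$ and has more than $cH^\epsilon$ conjugates over $k_0$. Then $s$ lies on an irreducible subvariety $X'\subseteq Y$ of positive dimension, defined over $\Qbar$, whose image in $\Hom(\Lambda,\Gm)$ is Zariski dense in a subtorus.
\end{lemma}

\begin{proof}
Choose a basis $\chi_1,\dots,\chi_r$ of $\Lambda$ with norms at most $cH$. Let $\mathcal Z$ be the set of $(\mathbf y,(s',\ell))\in\RR^r\times(Y\times\sX_\CC^*)$ such that
\[
\exp(2\pi i\ell)=w(s'),\qquad \mathbf y=(\ell(\chi_1),\dots,\ell(\chi_r)),
\]
and the coordinates of $\ell$ have real part in $[0,1]$. Regarding $Y$ and the $\chi_j$ as parameters, these sets belong to finitely many definable families. Each conjugate of $s$ gives a point of $\mathcal Z$ with $\mathbf y\in\ZZ^r$ and $|\mathbf y|\le cH$.

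Theorem~\ref{thm:HP} provides a path $(\mathbf y(t),s'(t),\ell(t))$ such that $s'(0)$ is a conjugate of $s$. The path $s'(t)$ is nonconstant, because the fibers of $\exp$ are discrete. Its Zariski closure $X'$ over $\Qbar$ is irreducible, because the path is analytic on $(0,1)$.

The image of the path in $\Hom(\Lambda,\Gm)$ is $\exp(2\pi i\,\mathbf y(t))$, with $\mathbf y(t)$ semialgebraic. By Ax's theorem \cite{Ax}, its Zariski closure is a coset. This coset contains $1$, so it is a subtorus, and $X'$ maps dominantly to it. A Galois conjugate of $X'$ passes through $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Replacing $S$ by the closure of its algebraic points, we may assume that it is defined over a number field $k_0$. Let $s\in S\cap\calL$ be an arithmetic point of degree $D$, and take $L'$ from Corollary~\ref{cor:small}. Put
\[
Y=\{s'\in S\cap\calL:R(s')\in L'_\CC\},\qquad\Lambda=\sZ\otimes L'.
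\]
Then $Y$ has bounded degree and is defined over $k_0$, and $\Lambda$ has size at most $cD^c$. If $D$ is large, Lemma~\ref{lem:count} applies for a small $\epsilon$. The resulting $X'$ satisfies $L(X')\subseteq L'_\QQ$, so it is special.

It remains to consider points of bounded degree. Only finitely many of them lie outside $\calE$, by Theorem~\ref{thm:height} and Northcott's theorem. Every component of $S\cap\calE$ is special, by the argument following \eqref{eq:E}, and only finitely many of these components are points.
\end{proof}

\section{Andr\'e--Oort in genus zero}\label{sec:AO}

We need the uniform weak Zilber--Pink theorem, which is a consequence of Ax's theorem.

\begin{thm}[{\cite[Thm.~4.6]{Kir}}]\label{thm:weakZP}
For all $l$ and $\delta$ there is a finite set of nontrivial characters of $\Gm^l$ with the following property. Let $X\subseteq Y\subseteq\Gm^l$ be irreducible subvarieties with $\deg Y\le\delta$. If $X$ lies in a coset $C$ with $\dim C-\dim X<l-\dim Y$, then one of these characters is constant on $X$.
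\end{thm}

\begin{prop}\label{prop:finite}
Let $S\subseteq\calL$ be a subvariety defined over a number field, and let $d\ge1$. There is a finite set of subgroups of $\sX$ with the following property. Let $s\in S$ be an arithmetic point of period degree at most $d$, with residue vector $R$. Then there are an irreducible subvariety $X\subseteq S\cap\calL_R$ through $s$ and a subgroup $\Lambda$ in the finite set such that
\[
w^\Lambda=1\text{ on }X\qquad\text{and}\qquad\dim X=\dim T_R\Lambda^\perp.
\]
\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $S$ and $d$. The variety $Y=S\cap\calL_R$ has bounded degree. By the assumption on the period degree, $Y$ and $[R]$ are defined over a number field $k_0$ of bounded degree. The point $s$ is special. Let $X$ be a maximal special subvariety of $Y$ containing it, and put $V=V_X$. We keep the notation of Section~\ref{sec:degenerate}.

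\emph{Step 1: the degree of $X$ and the size of $C_X$ are bounded.}
We construct cosets $\TT=G_0\supsetneq G_1\supsetneq\cdots$ containing $w(X)$, whose directions $V_j$ belong to a finite list. Given $G_j$, let $Y_j$ be a component of $Y\cap w^{-1}(G_j)$ containing $X$. It has bounded degree. Recall that $w$ is locally injective on $Y$. Suppose that
\[
\dim V-\dim X<\dim V_j-\dim Y_j.
\]
Then Theorem~\ref{thm:weakZP}, applied in $G_j$, gives a character from a finite list that is constant on $X$ but not on $G_j$. Let $G_{j+1}$ be the component of its level set in $G_j$ that contains $w(X)$.

The process stops at some $j$ with $\dim V_j-\dim V\le\dim Y_j-\dim X$. Since $\dim V|_L=\dim X$, we get
\[
\dim V_j|_L\le\dim V|_L+\dim V_j-\dim V\le\dim Y_j.
\]
So $\pi_L(Y_j)$ is dense in the image of $G_j$ in $\TT_L$. This image is a coset containing the torsion point $\pi_L(s)$. Hence $Y_j$ is special, and $Y_j=X$ by maximality. It follows that $V=V_j$, which completes Step 1.

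\emph{Step 2: the number $D$ of conjugates of $X$ over $k_0$ is bounded.}
By Step 1, Proposition~\ref{prop:complexity} gives a subgroup $\Lambda$ of size at most $cD^c$ with $w^\Lambda=1$ on $X$ and $\Lambda^\perp|_L=V|_L$.

Put $W=T_RV$, so that $\dim W=\dim X$. Let $\psi\colon Y\to\Hom(C_X,\Gm)$ be the map induced by $w$. Let $Y^+\subseteq Y$ be the closed set of points at which the fiber of $\psi$ has dimension at least $\dim X$. It is defined over $k_0$. Its degree is bounded, because $Y$ varies in an algebraic family and $C_X$ in a finite list. In period coordinates, each fiber of $\psi$ lies locally in a translate of $W$. So the fiber through a point $s'\in Y^+$ coincides near $s'$ with $s'+W$.

Choose a linear space $\Pi$ over $\QQ$ that meets $X$ in a nonempty finite set, and let $s'\in X\cap\Pi$. Any conjugate of $X$ over $k_0$ that passes through $s'$ has the germ $s'+W$, and so equals $X$. Hence $s'$ has at least $D$ conjugates over $k_0$.

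Suppose that $D$ is large. Then Lemma~\ref{lem:count} gives an irreducible $X'\subseteq Y^+\cap\Pi$ of positive dimension through $s'$, whose image in $\Hom(\Lambda,\Gm)$ is dense in a subtorus. Since $X\cap\Pi$ is finite, $X'\not\subseteq X$.

Let $U$ be a local analytic branch of $X'$ at $s'$, and let $\Delta$ be a small ball around $0$ in $W$. By the identity theorem, $s''+\Delta$ lies in a fiber of $\psi$ in $Y$ for every $s''\in U$. Let $X''\subseteq Y$ be the Zariski closure of $U+\Delta$ over $\Qbar$. It is irreducible and contains both $X$ and $X'$.

Let $B_0\subseteq\TT_L$ be the subtorus with direction $V|_L$. The set $\pi_L(s''+\Delta)$ is open in $\pi_L(s'')B_0$. So the closure of $\pi_L(X'')$ is the closure of $\pi_L(X')B_0$. Since $\Lambda^\perp|_L=V|_L$, every character of $\TT_L/B_0$ lies in $\Lambda_\QQ$. Hence the image of $X'$ in $\TT_L/B_0$ is dense in a torsion coset, and $X''$ is special. This contradicts the maximality of $X$.

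Thus $D$ is bounded, and so is the size of $\Lambda$. Finally $T_R\Lambda^\perp=T_RV$ has dimension $\dim X$.
\end{proof}

\begin{definition}
An irreducible subvariety $S\subseteq\calL$ defined over $\Qbar$ is \emph{torsion bi-algebraic} if there is a subgroup $\Lambda\subseteq\sX$ with $w^\Lambda=1$ on $S$ and
\[
\dim S=\dim\,[R](S)+\max_{s\in S}\ \dim T_{R(s)}\Lambda^\perp.
\]
\end{definition}

This is the dimension formula for bi-algebraic subvarieties of the log stratum in \cite[\S5.1]{Ben}, with a torsion coset in place of an arbitrary coset.

\begin{thm}\label{thm:structure}
Let $S\subseteq\PSt$ be irreducible and not contained in $\Exc$.
\begin{enumerate}
\item If $S$ contains a Zariski dense set of arithmetic points of bounded period degree, then $S$ is torsion bi-algebraic.
\item If $S$ is torsion bi-algebraic, then $S$ is $\Qbar$-bi-algebraic, and every component of every fiber of $[R]$ on $S$ is affine-linear.
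\item $S$ contains a Zariski dense set of arithmetic points of period degree one if and only if $S$ is torsion bi-algebraic and the $\QQ$-rational points of $[R](S)$ are Zariski dense in $[R](S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first only that $S\subseteq\calL$ is defined over $\Qbar$ and that $w^\Lambda=1$ on $S$. Let $e$ be the maximum of $\dim T_{R(s)}\Lambda^\perp$ on $S$. Along a branch of $S$, the numbers $\ell(\chi)$ with $\chi\in\Lambda$ are constant integers. So $\ell\in\ell_0+\Lambda^\perp$ for some $\ell_0\in\sX_\QQ^*$. By \eqref{eq:periods}, the projectivized periods of this branch lie in the closure $Z$ of
\begin{equation}\label{eq:model}
\bigl\{[T_R\ell:R]\ :\ [R]\in[R](S),\ \ell\in\ell_0+\Lambda^\perp\bigr\}.
\end{equation}
The variety $Z$ is irreducible, defined over $\Qbar$, and of dimension $\dim[R](S)+e$. In particular $\dim S\le\dim[R](S)+e$.

(1) By Lemma~\ref{lem:arithmetic}, $S$ is contained in $\calL$. It is defined over $\Qbar$, because its algebraic points are dense. One of the subgroups $\Lambda$ of Proposition~\ref{prop:finite} occurs for a Zariski dense set of points $s$, and then $w^\Lambda=1$ on $S$. Choose such a point $s$ at which the fiber of $[R]$ has the generic dimension and $\dim T_{R(s)}\Lambda^\perp=e$. This fiber contains a subvariety of dimension $e$ through $s$. Hence $\dim S\ge\dim[R](S)+e$.

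(2) We have $\dim Z=\dim S$, so $S$ is $\Qbar$-bi-algebraic. A component of a fiber of $[R]$ has dimension at least $\dim S-\dim[R](S)=e$. By \eqref{eq:model}, it lies locally in an affine space of dimension at most $e$. So it is affine-linear.

(3) The condition is necessary by (1). Conversely, let $R\in\sP$ be primitive with $[R]\in[R](S)$, and let $X$ be a component of the fiber over $[R]$. Here $L=\ZZ R$. By \eqref{eq:model}, $\pi_L(X)$ lies in a torsion coset of dimension at most $e$, while $\dim\pi_L(X)=\dim X\ge e$. So $X$ is special. Its arithmetic points are dense in it and have period degree one. By assumption, these fibers are Zariski dense in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AO}]
If $S\not\subseteq\Exc$, combine parts (1) and (2) of Theorem~\ref{thm:structure}. On $\Exc$ the periods are algebraic functions defined over $\QQ$. So every subvariety of $\Exc$ with a dense set of algebraic points is $\Qbar$-bi-algebraic.
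\end{proof}

\section{Belyi maps and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:belyi}]
The differential $df/f$ has $n+1$ simple poles, so it lies in one of finitely many strata. Its residue vector $R$ is the divisor of $f$. Its zeros are the critical points over $1$, so $m\ge1$. After labelling these points we obtain $s\in\calL(\Qbar)$ with $w^{\sZ\otimes R}(s)=1$, which is therefore arithmetic. If $D_f$ is the degree of the field of moduli of $f$, then $[\QQ(s):\QQ]\le k!\,D_f$.

The vector $R$ is primitive, because $f$ is not a proper power. Hence
\[
\log\deg f\le h([R])+c\le c\,(1+h(s)).
\]
If $s\notin\calE$, Theorem~\ref{thm:height} gives $\deg f\le cD_f^{\,c}$.

Suppose now that $s$ lies in the part of \eqref{eq:E} indexed by $\Lambda_0$. If $\Lambda_0$ has finite index in $\sX$, then $s$ belongs to a fixed finite set, because $w$ is injective when $m,n\ge1$. In that case $\deg f$ is bounded. Otherwise $R$ lies in the proper subspace $\{a\in\sP_\QQ:\sZ\otimes a\subseteq(\Lambda_0)_\QQ\}$. There are finitely many such subspaces.
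\end{proof}

\begin{example}[The exceptional set is needed]
For coprime positive integers $2a$ and $b$, a rational multiple of $z^{2a}(z^2-1)^b$ is a Belyi map defined over $\QQ$. It has four zeros and poles and two critical points over $1$, and it is not a proper power. The corresponding points lie on a curve in $\PP\mathcal H(1,1,-1^4)$ all of whose algebraic points are arithmetic, as observed in \cite[\S7]{Ben}. This curve must be contained in $\calE$.
\end{example}

\begin{example}[Unbounded period degree]\label{ex:unbounded}
Consider the curve $S\subset\PP\mathcal H(1,1,-1^4)$ of differentials
\[
\omega_t=\frac{z\,dz}{(z^3-1)(z-t)}.
\]
The zeros are $0$ and $\infty$, so the $w^u$ are ratios of poles. By Lemma~\ref{lem:arithmetic}, $\omega_t$ is arithmetic whenever $t$ is a root of unity with $t^3\ne1$.

The residue at a cube root of unity $\zeta$ is $1/(3\zeta(\zeta-t))$, so the ratios of residues determine $t$. The relative period, divided by the residue at $t$, is $\pm\log t$ plus a rational function of $t$. Hence $S$ is not bi-algebraic. It is special, and the period degrees of its arithmetic points tend to infinity.
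\end{example}

\begin{example}[The geometry of strata is needed]\label{ex:formal}
Consider the surface in $\Gm^4\times\PP^3$ parametrized by
\[
w=(2,u^{-1},2,u^{-1}),\qquad R=[tu:u:t:1].
\]
It plays the role of a subvariety of a stratum, with relative period
\[
\sum R_j\log w_j=(u+1)(t\log2-\log u).
\]
This is not an algebraic function of $R$. Nevertheless it vanishes at the rational points $(t,u)=(l,2^l)$, $l\ge1$, which are Zariski dense. Thus Theorems~\ref{thm:AO} and~\ref{thm:height} cannot be deduced from the shape of the period formula \eqref{eq:periods} alone.
\end{example}

\end{document}
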